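# Can Any Squark Break Color in the Early Universe?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cline, Moore and Servant found that in the Minimal Supersymmetric Standard Model (MSSM) a condensate of the light right-handed stop never gives way to the electroweak vacuum. They suggested that $R$-parity violation might change this by lowering the stop's thermal mass. A larger effect of the same kind could make even TeV-scale squarks condense. We derive two lower bounds on the one-loop thermal mass of every squark, for arbitrary flavor structure and with either kind of $R$-parity violation. The first holds for a hierarchical spectrum and any Yukawa couplings, and requires only that the symmetric phase survive bubble nucleation. The second holds for any spectrum if the vacuum is stable and the Yukawa couplings are bounded. With TeV-scale couplings they give $0.17\,T^2$ and $0.13\,T^2$. At leading order, therefore, no squark with a positive mass parameter condenses out of the symmetric phase under either hypothesis. For the light stop, the suggested mechanism lowers the thermal mass by less than 23%, whereas 45% is needed.

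## 1 Introduction

Baryogenesis needs a departure from equilibrium, and an epoch of broken color would supply an unusual one. Supersymmetry is a natural place to look for it, since it provides twelve color-triplet scalars. A right-handed stop with a negative mass parameter can indeed condense before the Higgs field does [1].

Cline, Moore and Servant [2] showed numerically that the universe cannot then tunnel to the electroweak vacuum. Their analysis concerned that one squark, with $R$-parity conserved. They also pointed out a possible escape. An $R$-parity violating trilinear term, coupling the stop to one light and one heavy squark, makes a negative contribution to the stop's thermal mass. They found that a reduction of 45% would let the transition complete.

Higgs measurements have since excluded the light stop scenario [3]. Color breaking has instead been realized in other models, using extra singlets [4] or a Higgs condensate that persists to high temperature [5], and it has been applied to baryogenesis [6]. Bertenstam *et al.* [7] obtain it with TeV-scale scalars that have the gauge charges of squarks and a trilinear coupling to the Higgs, but freely chosen quartic couplings. For real squarks, heavy enough to have escaped detection, the mechanism of Ref. [2] is what remains. If it made a thermal mass negative, color would be broken at high temperature and restored on cooling [8], with no barrier to cross.

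The known theorem on symmetry restoration in supersymmetry [9] does not settle this. It assumes that the temperature exceeds all masses, and ways around its assumptions have long been studied [10]. Comelli and Espinosa [11] computed thermal masses for partly decoupled spectra. Their trilinear terms are negative and proportional to free parameters, so the sign of the total is left open.

Here we determine that sign for all squarks. The starting point is the familiar fact that negative couplings are limited by stability of the potential [8, 12]; Ref. [2] itself noted that its mechanism creates a deep minimum. What is new is a pair of inequalities that turn this fact into a bound on the thermal mass for any flavor structure. One of them allows the deep minimum to exist, and the other allows any masses in the loop.

Section 2 gives a rough estimate and defines the model. Section 3 sets up the one-loop calculation. Sections 4 and 5 derive the two bounds, and Section 6 evaluates them and states their limits. Two inequalities for the thermal function are proved in Appendix A, and the group theory is in Appendix B.

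## 2 Rough estimates and the choice of parameters

### 2.1 A single trilinear coupling

Consider the example of Ref. [2], keeping only the strong coupling. A term of strength $a$ couples the stop to a light strange squark and a bottom squark of mass $M\gg T$. Let $x$ and $y$ be the moduli of the stop and strange fields, in different colors. Integrating out the heavy field gives

$$
V_4=\frac{g_s^2}{6}\left(x^4+y^4-x^2y^2\right)-\frac{|a|^2}{M^2}\,x^2y^2 . \tag{1}
$$

Two colors of strange squark contribute to the stop's thermal mass, which shifts by $-|a|^2T^2/6M^2$. But Eq. (1) is bounded below only if $|a|^2/M^2\le g_s^2/6$. The shift is then at most $g_s^2T^2/36$ in size, one sixteenth of the gauge contribution $4g_s^2T^2/9$.

Three things could spoil this estimate. Many flavors and vertices might add up. The symmetric phase might be only metastable. Or the exchanged field might be too light to integrate out. We treat each of these below.

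### 2.2 The model

We take the general renormalizable superpotential

$$
W=\mu_\alpha L_\alpha H_u+y_{jk}Q_jU_kH_u+\lambda'_{\alpha jk}L_\alpha Q_jD_k+\tfrac12\lambda_{\alpha\beta k}L_\alpha L_\beta E_k+\tfrac12\lambda''_{ijk}U_iD_jD_k ,
$$

with $\alpha=0,\dots,3$ and $L_0=H_d$. The soft masses, bilinears and trilinears are arbitrary complex matrices. Proton stability leads us to assume that either baryon number or lepton number is conserved. We take thermal equilibrium with no large charge densities.

The five doublets $\Phi=(H_u,L_\alpha^\dagger)$ have equal hypercharge and may mix. The cubic terms of the tree potential $V_0$ that contain squarks are then of the forms $QU\Phi$, $QD\Phi^\dagger$ and $UDD$.

The bounds will be formulas in the couplings. We evaluate them for two sets, representative of scales near 1 TeV and 100 TeV with $\tan\beta\gtrsim3$:

| Set | $g_s^2$ | $g^2$ | $g'^2$ | $y_t^2$ |
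|---|---|---|---|---|
| A | 1.10 | 0.41 | 0.13 | $\le0.80$ |
| B | 0.78 | 0.38 | 0.14 | $\le0.55$ |

## 3 The one-loop thermal mass

### 3.1 Field-dependent masses

Let $u$ be a unit vector in the $U$, $D$ or $Q$ sector, with definite color and isospin and any flavor composition. Give it a real amplitude $x$. The cubic terms linear in $u$ split into blocks $x(\xi^\dagger a\eta+{\rm c.c.})$. Here $\xi^*$ and $\eta$ are the flavor vectors of the two other scalars at the vertex, which we call the partners of $u$. Each block occurs in $N$ identical copies, differing in color or isospin.

| $u$ | partners | $N$ | $r$ |
|---|---|---|---|
| $U$ | $Q,\Phi$ | 2 | 3 or 2 |
| $U$ | $D,D$ | 1 | 2 |
| $D$ | $Q,\Phi$ | 2 | 3 or 2 |
| $D$ | $U,D$ | 2 | 2 |
| $Q$ | $U,\Phi$ | 1 | 3 or 2 |
| $Q$ | $D,\Phi$ | 1 | 3 or 2 |

The number $r$ bounds the rank of $a$. If baryon number is conserved, only the $\Phi$ blocks occur, and $r=3$. If lepton number is conserved, only two doublets take part, and $r=2$ in every block. In the $(D,D)$ block, $a$ is an antisymmetric $3\times3$ matrix. In the $(U,D)$ block, antisymmetry restricts $\eta$ to the two flavors orthogonal to $u$.

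Write the D-term potential as $\frac12|\mathcal D(\phi)|^2$, with $\mathcal D^a=g_a\phi^\dagger T^a\phi$. On a unit vector of definite weight, $\mathcal D$ equals a vector $d$, with

$$
|d_U|^2=\tfrac13g_s^2+\tfrac49g'^2,\qquad |d_D|^2=\tfrac13g_s^2+\tfrac19g'^2,
$$
$$
|d_Q|^2=\tfrac13g_s^2+\tfrac14g^2+\tfrac1{36}g'^2,\qquad |d_\Phi|^2=\tfrac14(g^2+g'^2). \tag{2}
$$

Gauge invariance of the vertex gives $d_u+d_1+d_2=0$, where 1 and 2 label the partners. This fixes all scalar products.

In a $\Phi$ block, $\eta$ has a part $\eta_+$ that appears in the superpotential vertex and has weight $d_2$. The rest, $\eta_-$, enters $\mathcal D$ with the opposite sign. In the other blocks $\eta_+=\eta$.

For $\delta=(\xi,\eta)$ in one copy of one block, the part of $V_0(xu+\delta)$ that is even in $\delta$ is

$$
\begin{aligned}
V_{\rm even}={}&m_u^2x^2+\delta^\dagger m^2\delta+2x\,{\rm Re}\,\xi^\dagger a\eta+x^2(\xi^\dagger F_1\xi+\eta^\dagger F_2\eta)+F_3(\xi,\eta)\\
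&+\tfrac12|d_u|^2x^4+x^2d_u\cdot\mathcal D(\delta)+\tfrac12|\mathcal D(\delta)|^2 .
\end{aligned}\tag{3}
$$

Here $m^2$ is the tree mass matrix at the origin and $m_u^2=u^\dagger m^2u$. The $F_i$ come from F-terms. The matrices $F_1,F_2$ are non-negative, and each has trace equal to the sum of the squared Yukawa couplings of $u$ in the block. The quartic $F_3\ge0$ vanishes if $\xi=0$ or $\eta=0$.

We will repeatedly need

$$
e_i=|d_u||d_i|+d_u\cdot d_i\quad(\text{squark partner}),\qquad e_i=|d_u||d_i|+|d_u\cdot d_i|\quad(\text{doublet}). \tag{4}
$$

### 3.2 Thermal masses

A complex scalar of mass $m$ has thermal variance

$$
n(m^2)=\int\frac{d^3p}{(2\pi)^3}\,\frac1{\omega\,(e^{\omega/T}-1)},\qquad \omega^2=p^2+m^2,\qquad n(0)=\frac{T^2}{12}.
$$

This is the derivative of its free energy with respect to $m^2$.

Let $M^2$ be the scalar mass matrix used in the loops, and let $u$ be an eigenvector with eigenvalue $M_u^2$. In a block, call the restrictions of $M^2$ to the two partners $P$ and $R$, with eigenvalues $m_k^2$ and $M_l^2$. Expanding the one-loop thermal potential to order $x^2$ gives $\Pi_ux^2$, where

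$$
\Pi_u=3C_un(0)+C_un(M_u^2)+g'^2Y_u\sum_iY_i\,n(M^2)_{ii}+\Pi_f-\sum_{\rm blocks}N\Delta , \tag{5}
$$

$$
\Delta=S-{\rm Tr}\,F_1n(P)-{\rm Tr}\,F_2n(R),\qquad S=\sum_{kl}|a_{kl}|^2\chi_{kl},\qquad \chi_{kl}=\frac{n(m_k^2)-n(M_l^2)}{M_l^2-m_k^2}>0 . \tag{6}
$$

The first term of Eq. (5) comes from gauge bosons, with $C_u$ the sum of the squared gauge couplings times the Casimirs. The next two come from D-terms; the non-abelian tadpoles vanish in the symmetric phase. The quantity $S$ is the second-order level shift due to $a$. If $n$ is replaced by a step function, these expressions reduce to those of Ref. [11].

The fermion term $\Pi_f$ is non-negative, because every fermionic vertex of $u$ contains a massless quark. A Yukawa coupling $y$ to two massless fermions contributes $|y|^2T^2/12$ per copy.

The scalars whose hypercharge is opposite in sign to $Y_u$ have $\sum|Y_i|=10$. The multiplet of $u$ itself contributes with the favorable sign. For $M_u=0$, the first three terms of Eq. (5) therefore sum to at least $c_0T^2$, with

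$$
c_0^U=\tfrac49g_s^2-\tfrac8{27}g'^2,\qquad c_0^D=\tfrac49g_s^2-\tfrac{23}{108}g'^2,\qquad c_0^Q=\tfrac49g_s^2+\tfrac14g^2-\tfrac{25}{216}g'^2 . \tag{7}
$$

It remains to bound $\Delta$ from above.

## 4 Bubble nucleation from the symmetric phase

In this section every cubic vertex of $u$ has at least one leg of mass $\gg T$, as in Ref. [2]. The other scalars, which we call light, may have any masses, and $M^2$ includes their thermal corrections. We make no assumption about vacuum stability or the size of the Yukawa couplings.

Suppose a squark condensate appears or disappears continuously at temperature $T$. At that moment the universe is in the symmetric phase, $M^2\ge0$, and $M_u^2=m_u^2+\Pi_u=0$ for some $u$.

### 4.1 Nucleation rate

The light-light entries of $a$ vanish. Exchange of the heavy partners gives non-negative matrices $G_1,G_2$ on the light partners, with $G_1=a_{LH}R_H^{-1}a_{LH}^\dagger$ and similarly for $G_2$. Then

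$$
S={\rm Tr}\,G_1n(P)+{\rm Tr}\,G_2n(R),\qquad {\rm rank}\,G_1+{\rm rank}\,G_2\le{\rm rank}\,a\le r. \tag{8}
$$

The rank inequality holds because $a$ is block triangular.

Take a light unit vector $\xi$ of partner $i$, with amplitude $y$, and put $\gamma=\xi^\dagger(G_i-F_i)\xi$. By Eqs. (3) and (4), the effective quartic obeys

$$
V_4\le\tfrac12\left(|d_u|x^2-|d_i|y^2\right)^2-(\gamma-e_i)\,x^2y^2 .
$$

Choose the ray $x^2=(1-p)\sigma^2$, $y^2=p\sigma^2$, with $p=|d_u|/(|d_u|+|d_i|)$. The square vanishes, and the potential is at most $m^2\sigma^2-\lambda_-\sigma^4$, where

$$
m^2=(1-p)M_u^2+p\,\xi^\dagger M^2\xi,\qquad \lambda_-=p(1-p)(\gamma-e_i). \tag{9}
$$

If $\lambda_->0$, the critical bubble of this potential has energy $E=18.9\,m/\lambda_-$ [13]. Restricting the fields to a ray can only overestimate the true critical energy [14]. The bubble leads to a vacuum whose depth is set by the heavy masses. That vacuum is far below ours, so the universe does not return from it.

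For $T\le100$ TeV, nucleation is efficient once $E/T$ is below $4\ln(T/H)\gtrsim118$. We conservatively require only $E/T\ge100$. With $M_u=0$, this gives

$$
\gamma\le e_i+k_i\,\frac{\sqrt{\xi^\dagger M^2\xi}}{T},\qquad k_i=\frac{0.189}{\sqrt p\,(1-p)} . \tag{10}
$$

If the effective quartic is bounded below, the same holds with $k_i=0$.

### 4.2 Sum over flavors

Equation (10) allows a larger negative coupling for a heavier partner, but a heavier partner is less abundant. To combine the two effects, write $n=n(M^2)$. The contribution of partner $i$ to $\Delta$ is the trace of

$$
n^{1/2}(G_i-F_i)\,n^{1/2}.
$$

Since $F_i\ge0$, this matrix has at most ${\rm rank}\,G_i$ positive eigenvalues.

Let $v$ be a unit eigenvector, and apply Eq. (10) to the direction of $n^{1/2}v$. The eigenvalue is at most

$$
e_iA+k_i\sqrt{AB},\qquad A=v^\dagger n\,v,\qquad B=v^\dagger M^2n\,v/T^2 . \tag{11}
$$

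Appendix A shows that $(1+m^2/T^2)\,n(m^2)\le T^2/12$, so $A+B\le T^2/12$. Maximizing Eq. (11) under this constraint gives $\hat e_iT^2/12$, with

$$
\hat e_i=\tfrac12\left(e_i+\sqrt{e_i^2+k_i^2}\right).
$$

By Eq. (8), the two partners together supply at most $r$ such eigenvalues. We obtain

**Bound I.**
$$
\frac{\Pi_u}{T^2}\ \ge\ c_0-\frac1{12}\sum_{\rm blocks}N\,r\,\max(\hat e_1,\hat e_2). \tag{12}
$$

If the right side is positive, then $m_u^2=-\Pi_u<0$. The supposed transition is thus impossible for positive squark mass parameters.

## 5 Partners of arbitrary mass

We now drop the hierarchy, and assume instead that the electroweak vacuum is the global minimum of $V_0$. A partner of mass comparable to $T$ cannot be integrated out, and $\chi_{kl}$ then mixes the flavors.

### 5.1 Stability as a matrix inequality

Set $V_0(0)=0$, so that $V_0\ge-|V_{\rm EW}|$. On any line through the origin with quartic coefficient $\lambda>0$, we can write $V_0=t^2[\lambda(t-t_0)^2-\nu]$ with $t_0\ge0$. If $\nu>0$, its value at $t=t_0+\sqrt{\nu/2\lambda}$ is at most $-\nu^2/4\lambda$. Hence $\nu\le2\sqrt{\lambda|V_{\rm EW}|}$. If $\lambda=0$, boundedness gives $V_0\ge0$ on the line. It follows that

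$$
V_0(\phi)\ge-m_0^2|\phi|^2 \tag{13}
$$

for any $m_0$ above a value of order 100 GeV.

We take $m_0\ll T$, of the size of a thermal mass, and call a squark soft if it lies in the span of the eigenvectors of $m^2$ with eigenvalue at most $m_0^2$. Only soft squarks can become unstable at weak coupling. Indeed, stability limits $a$ to $O(g)$ times the largest mass at the vertex, so that $|\Pi_u|=O(g^2T^2)+O(g)\,m_u^2$.

Let $\bar y$ be the largest value of the block's Yukawa coupling on unit flavor vectors. Define

$$
y_0^2=|d_1||d_2|-d_1\cdot d_2,\qquad \epsilon=\frac{(\bar y^2-y_0^2)_+}{\big(\sqrt{|d_1|}+\sqrt{|d_2|}\big)^2},
$$

$$
L(\delta)=|d_1||\xi|^2+|d_2||\eta|^2+\epsilon\left(|\mathcal P_1\xi|^2+|\mathcal P_2\eta|^2\right),
$$

where $(\cdot)_+$ denotes the positive part. For the $QU\Phi$ vertex, $\mathcal P_1$ and $\mathcal P_2$ project on the top flavor and on $H_u$, and we set $j=1$. For the other vertices they are the identity, and we set $j=r$. Appendix B shows that

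$$
\tfrac12|\mathcal D(\delta)|^2+F_3\le\tfrac12L(\delta)^2 . \tag{14}
$$

Let $\rho$ be a constant such that $L\le\rho|d_u||\delta|^2$ in all blocks. In the loops we use

$$
M^2=\max(m^2,m_0^2)+(1+2\rho)\,m_0^2 .
$$

Every soft $u$ is an eigenvector of this matrix. The choice is an infrared regulator, and affects $\Pi_u$ only at order $g^2m_0T$.

Fix $x>0$ and $\delta\ne0$, and rescale $\delta$ so that $L(\delta)=|d_u|x^2$. Average Eq. (13) over the points $xu\pm\delta$, and use Eq. (3). Two estimates simplify the result:

- The mass term of $u$ obeys $(m_u^2+m_0^2)x^2\le2\rho m_0^2|\delta|^2$, so it is absorbed in $M^2$.
- By Eq. (14), the D-terms and $F_3$ sum to at most $x^2\left[|d_u|L+d_u\cdot\mathcal D(\delta)\right]$. By Eq. (4), this is at most $x^2(\xi^\dagger E_1\xi+\eta^\dagger E_2\eta)$, with $E_i=e_i+\epsilon|d_u|\mathcal P_i$.

What remains is homogeneous in $\delta$, so the rescaling was no restriction. Negative $x$ follows from $\xi\to-\xi$. Thus, for all real $x$,

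$$
\mathcal N(x)=\begin{pmatrix}P+x^2(F_1+E_1)&xa\\xa^\dagger&R+x^2(F_2+E_2)\end{pmatrix}\ge0 . \tag{15}
$$

### 5.2 Bounding the loop

We use the matrix spectral factorization theorem [15]. It states that a Hermitian matrix polynomial of degree two, positive definite for almost all real $x$, equals $(K_0+xK_1)^\dagger(K_0+xK_1)$ for some square matrices $K_0,K_1$. It applies to Eq. (15) because $\mathcal N(0)>0$.

After a unitary rotation, $K_0={\rm diag}(P^{1/2},R^{1/2})$. Put $X=(K_1)_{12}$ and $Z=(K_1)_{21}^\dagger$. Comparing powers of $x$ gives

$$
a=P^{1/2}X+ZR^{1/2},\qquad X^\dagger X\le F_2+E_2,\qquad ZZ^\dagger\le F_1+E_1 . \tag{16}
$$

Define $w_{kl}=a_{kl}\chi_{kl}$. Its rank is at most $r$: this follows from its dimensions or, in the $(D,D)$ block, from antisymmetry. We have

$$
S={\rm Tr}\,w^\dagger a={\rm Tr}\,w^\dagger P^{1/2}X+{\rm Tr}\,w^\dagger ZR^{1/2}.
$$

Project $X$ from the left onto the range of $P^{1/2}w$, and $Z$ from the right onto the range of $R^{1/2}w^\dagger$. This changes neither trace, preserves the two inequalities in Eq. (16), and makes both ranks at most $r$.

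Now $S=\sum\chi_{kl}a_{kl}^*(m_kX_{kl}+M_lZ_{kl})$. Two applications of the Cauchy–Schwarz inequality give

$$
S\le\sum_{kl}\chi_{kl}\,|m_kX_{kl}+M_lZ_{kl}|^2\le\sum_{kl}\chi_{kl}\,(m_k+M_l)\left(m_k|X_{kl}|^2+M_l|Z_{kl}|^2\right). \tag{17}
$$

The first weight is

$$
m_k(m_k+M_l)\chi_{kl}=n(M_l^2)-\frac{m_kn(m_k^2)-M_ln(M_l^2)}{m_k-M_l}\le n(M_l^2)+\frac{T^2}{80}. \tag{18}
$$

The last step uses the mean value theorem and $-d[m\,n(m^2)]/dm\le T^2/80$, from Appendix A. The second weight is bounded in the same way. Substituting in Eq. (6),

$$
\Delta\le{\rm Tr}\,(X^\dagger X-F_2)\Big[n(R)+\tfrac{T^2}{80}\Big]+{\rm Tr}\,(ZZ^\dagger-F_1)\Big[n(P)+\tfrac{T^2}{80}\Big]+\tfrac{T^2}{80}\,{\rm Tr}(F_1+F_2). \tag{19}
$$

The matrix $X^\dagger X-F_2$ has at most $r$ positive eigenvalues and is bounded above by $E_2$. Its positive part therefore has trace at most $re_2+j\epsilon|d_u|$, and similarly for $ZZ^\dagger-F_1$. Each square bracket is at most $(\frac1{12}+\frac1{80})T^2=\frac{23}{240}T^2$.

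In the last term of Eq. (19), a Yukawa coupling $y$ contributes $|y|^2T^2/40$. This is outweighed by $\Pi_f$ unless the vertex contains the massive Higgsino. Those vertices contribute at most $y_H^2T^2/40$, where $y_H=\bar y$ in the $\Phi$ blocks and $y_H=0$ in the others. For every soft squark we conclude, up to terms of order $g^2m_0/T$,

**Bound II.**
$$
\frac{\Pi_u}{T^2}\ \ge\ c_0-\sum_{\rm blocks}N\left\{\frac{23}{240}\Big[r(e_1+e_2)+j\,s\,(\bar y^2-y_0^2)_+\Big]+\frac{y_H^2}{40}\right\}, \tag{20}
$$

where $s=2|d_u|/(\sqrt{|d_1|}+\sqrt{|d_2|})^2$. No soft mass, trilinear coupling or mixing angle appears on the right side.

## 6 Results and Conclusions

### 6.1 Results

The table gives the lower bounds on $\Pi_u/T^2$ for sets A / B, computed from the coefficients in Appendix B. Each entry is the smaller of the baryon-conserving and lepton-conserving cases, rounded down. In the last row we take $\bar y^2\le\frac12$ for all couplings other than $y_t$.

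| Hypothesis | $U$ | $D$ | $Q$ |
|---|---|---|---|
| Hierarchy, symmetric phase survives (I) | 0.20 / 0.07 | 0.17 / 0.05 | 0.29 / 0.17 |
| Hierarchy, quartic bounded below (I) | 0.30 / 0.17 | 0.30 / 0.19 | 0.39 / 0.26 |
| Any spectrum, stable vacuum (II) | 0.14 / 0.06 | 0.13 / 0.02 | 0.21 / 0.10 |

Every entry is positive. For set A, the last row stays positive if $\bar y$ is raised to 1 in the $R$-parity violating blocks. **Under any of these hypotheses, a squark with a positive mass parameter cannot become massless in the symmetric phase.**

Bound II also restricts first-order transitions. At $T\gg100$ GeV, stability reads $V_0\ge0$. If no colorless scalar has a negative thermal mass, the leading-order free energy is then at least $cT^2|q|^2$, where $q$ denotes the soft squark fields and $c$ is the smallest entry in the last row. Any state with such a condensate lies above the symmetric one.

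We can check two higher-order effects that are important in Ref. [2].

The first is the cubic term from transverse gluons, $-0.104\,g_s^3Tx^3$. Against the quartic $g_s^2x^4/6$, it produces a degenerate minimum only when $M_u^2$ falls to $0.016\,g_s^4T^2$. This is $0.02\,T^2$ for set A and $0.01\,T^2$ for set B, below every corresponding entry.

The second is thermal mass resummation. Bound I already allows resummed scalar masses. Removing the longitudinal gauge bosons altogether would subtract $C_u/12<0.15$. The first row would remain positive for set A, and the second row for both sets.

### 6.2 The light stop

Now return to the scenario of Ref. [2], where the stop mass parameter is negative and the thermal mass is $c_sT^2$. With their values $\lambda_s\simeq0.24$ and $\lambda_y\gtrsim0.4$ for the stop self-coupling and the stop–Higgs coupling,

$$
c_s=\tfrac13g_s^2+\tfrac19g'^2+\tfrac23\lambda_s+\tfrac16\lambda_y\gtrsim0.7 .
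$$

Their mechanism adds the $(D,D)$ block, with a heavy leg at each vertex. It also adds a hypercharge tadpole from the light down-type squarks, which is at least $-g'^2T^2/6$.

The transition is first order here, so we cannot set $M_u=0$. But if the mechanism lowers $c_s$ at all, then $M_u^2<c_sT^2<T^2$. Since $p>\frac12$ in this block, Eq. (9) gives $m^2\le p\,(T^2+\xi^\dagger M^2\xi)$. The estimate (11) is replaced by

$$
eA+k\sqrt{A(A+B)}\le(e+k)\,\frac{T^2}{12}.
$$

For $1.3\le g_s^2\le1.5$ and $g'^2=0.13$, we have $e<0.26$ and $k<0.55$. With $Nr=2$,

$$
\delta c_s\ge-\tfrac16(e+k)-\tfrac16g'^2>-0.16 . \tag{21}
$$

The reduction is below 23%, for any $\lambda''$, any trilinear couplings and any flavor mixing. It is below 10% if the potential is stable.

We have not recomputed the tunneling rate out of the color-broken phase. Ref. [2] finds $E/T=1220$ after a 20% reduction, and needs 45% to reach the generous threshold of 170. A trilinear coupling large enough to supply that reduction would destroy the symmetric phase first.

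### 6.3 What is not excluded

These are one-loop bounds with tree-level quartic couplings. We have not bounded all corrections of relative order $g_s$, nor the logarithms of heavy masses, and the smallest entries for set B are within that uncertainty. Above 100 TeV the formulas must be evaluated again.

Several situations fall outside the hypotheses:

- a merely metastable vacuum together with a vertex that has no heavy leg;
- a distant color-breaking minimum tuned to be degenerate with ours to within $O(T^4)$;
- a colorless condensate that forms first, at high temperature;
- large charge densities, or squark fields displaced during inflation [16].

### 6.4 Conclusions

The negative answer of Ref. [2] extends, at leading order and under the stated hypotheses, from one light stop to every squark, with or without $R$-parity. The trilinear couplings that lower a squark's thermal mass also destabilize the potential. Supersymmetry fixes the quartic couplings that resist this, and three generations supply too few partners to overcome the gluons. The color-breaking histories of Refs. [4, 5, 7] use extra fields or quartic couplings that the MSSM does not provide.

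## Appendix A: Inequalities for the thermal function

With $z=m/T$, write $n=\theta(z)\,T^2/12$. In terms of modified Bessel functions,

$$
\theta(z)=\frac6{\pi^2}\sum_{j\ge1}\frac{f(jz)}{j^2},\qquad f(t)=tK_1(t)=\int_0^\infty ds\,e^{-s-t^2/4s}.
$$

**First inequality: $(1+z^2)\,\theta\le1$.** The integral shows that $\theta$ is log-convex in $z^2$. Tabulated values of $K_1$ give

$$
\theta(\tfrac12)<0.65,\qquad\theta(1)<0.42,\qquad\theta(2)<0.18,\qquad\theta(3)<0.075 .
$$

For $z\le\frac12$, convexity gives $\theta\le1-1.4z^2$, which suffices. On the next three intervals, $\theta$ lies below the exponential interpolation in $z^2$ between these values. Multiplied by $1+z^2$, the interpolations have maxima below $0.86$, $0.97$ and $0.91$. For $z\ge3$, every term $(1+z^2)f(jz)$ decreases, because $-f'/f=K_0/K_1>0.8$ while $2z/(1+z^2)\le0.6$.

**Second inequality: $-d(mn)/dm\le T^2/80$.** Differentiating,

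$$
-\frac{d(mn)}{dm}=\frac{T^2}{2\pi^2}\sum_{j\ge1}\frac{\psi(jz)}{j^2},\qquad\psi(t)=t^2K_0(t)-tK_1(t).
$$

We have $\psi'=tK_0\,(3-tK_1/K_0)$, and $tK_1/K_0$ is increasing. So $\psi$ rises to a single maximum, between $t=2.5$ and $2.6$, where it is below $0.206$. Other upper bounds are:

| $t$ | 1.5 | 2 | 3 | 4 | 4.5 | 6 | 8 |
|---|---|---|---|---|---|---|---|
| $\psi$ | 0.066 | 0.176 | 0.193 | 0.129 | 0.098 | 0.037 | 0.009 |

Use $\sum_{j\ge2}j^{-2}<0.645$ and $\sum_{j\ge4}j^{-2}<0.284$. The sum over $j$ is then at most

$$
\begin{aligned}
z\le1.5:&\quad0.066+0.645\times0.206<0.199,\\
1.5\le z\le2:&\quad0.176+0.193/4+0.098/9+0.284\times0.037<0.246,\\
z\ge2:&\quad0.206+0.129/4+0.037/9+0.284\times0.009<0.245 .
\end{aligned}
$$

All three are below $2\pi^2/80=0.2467$.

## Appendix B: D-terms and numerical coefficients

We first prove Eq. (14). Put $L_0=|d_1||\xi|^2+|d_2||\eta|^2$ and $\Omega=|\xi|^2|\eta_+|^2$.

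When the partners belong to different species, $\mathcal D(\delta)=d_1|\xi|^2+d_2(|\eta_+|^2-|\eta_-|^2)$. Expanding the squares gives

$$
\tfrac12L_0^2-\tfrac12|\mathcal D|^2\ge y_0^2\,\Omega,\qquad F_3\le\bar y^2\,\Omega .
$$

In the $(D,D)$ block, $y_0^2=g_s^2/2$. The off-diagonal color generators add $g_s^2|\xi^T\eta|^2/2$ to $\frac12|\mathcal D|^2$. Both inequalities then hold with $\Omega=|\xi|^2|\eta|^2-|\xi^T\eta|^2$, the second by the antisymmetry of $\lambda''$.

Let $p_1=|\mathcal P_1\xi|^2$ and $p_2=|\mathcal P_2\eta|^2$. In every block,

$$
F_3\le y_0^2\,\Omega+(\bar y^2-y_0^2)_+\,p_1p_2 .
$$

For the $QU\Phi$ vertex this uses the fact that only the top Yukawa coupling exceeds $y_0$. Finally,

$$
\tfrac12(L^2-L_0^2)\ge\epsilon\,(|d_1|p_1+|d_2|p_2)(p_1+p_2)\ge\epsilon\big(\sqrt{|d_1|}+\sqrt{|d_2|}\big)^2p_1p_2=(\bar y^2-y_0^2)_+\,p_1p_2 .
$$

Adding these estimates gives Eq. (14).

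The coefficients for sets A / B follow from Eq. (2):

| Block | $e_1$ | $e_2$ | $\max\hat e_i$ | $y_0^2$ | $s$ |
|---|---|---|---|---|---|
| $U;\,Q,\Phi$ | .067 / .065 | .283 / .251 | .498 / .461 | .344 / .299 | .632 / .601 |
| $U;\,D,D$ | .190 / .137 | .190 / .137 | .382 / .350 | .550 / .390 | .528 / .541 |
| $D;\,Q,\Phi$ | .065 / .062 | .248 / .213 | .467 / .426 | .366 / .323 | .599 / .556 |
| $D;\,U,D$ | .190 / .137 | .212 / .161 | .394 / .360 | .614 / .459 | .487 / .481 |
| $Q;\,U,\Phi$ | .067 / .065 | .344 / .299 | .550 / .501 | .283 / .251 | .688 / .654 |
| $Q;\,D,\Phi$ | .065 / .062 | .366 / .323 | .566 / .518 | .248 / .213 | .710 / .682 |

Equation (7) gives $c_0^U=.450/.305$, $c_0^D=.461/.317$ and $c_0^Q=.576/.425$.

As an example, take $u=D$ in set A, with lepton number conserved. Bound I gives

$$
0.461-\tfrac1{12}\,(4\times0.467+4\times0.394)=0.174,
$$

and Bound II gives

$$
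0.461-4\times\tfrac{23}{240}\,(0.313+0.599\times0.134+0.402)-0.025=0.131 .
$$
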